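\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\ud}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Pointwise Untestability of Conditional Independence\\ Has a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sutherland recently proved that no test of conditional independence combines
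pointwise asymptotic level $\alpha<1$ with consistency against all alternatives,
even among compactly supported laws with a common density bound.
Her proofs either glue together infinitely many rescaled distributions
or analyse a weak-$*$ compact family of nulls and alternatives.

We prove the same theorem, at full strength, in about a page.
We index nulls by one continuous function.
Baire's theorem in the supremum norm turns pointwise level into uniform level
on a small ball, and the Riemann--Lebesgue lemma shows that this ball already
contains nulls imitating a fixed alternative.

With a different function space, the same argument gives Sutherland's
refinement to regular nulls and smooth alternatives.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Given i.i.d.\ copies of a triple $(X,Y,Z)$, we would like to decide whether
\[
  H_0 : X \indep Y \mid Z
\]
holds. A \emph{test} is a measurable function $\psi_n$ of $n$ observations with
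values in $[0,1]$, read as a probability of rejecting $H_0$.
We write $\mu^n\psi_n$ for its expectation when the observations have law $\mu$.
For a class of nulls $\cP$ and a class of alternatives $\cQ$,
a sequence $(\psi_n)$
\begin{align*}
  &\text{has \emph{uniformly asymptotic level} $\alpha$}
  &&\text{if } \textstyle\limsup_n \sup_{P\in\cP} P^n\psi_n \le \alpha,\\
  &\text{has \emph{pointwise asymptotic level} $\alpha$}
  &&\text{if } \textstyle\limsup_n P^n\psi_n \le \alpha \text{ for each } P\in\cP,\\
  &\text{is \emph{pointwise consistent}}
  &&\text{if } Q^n\psi_n\to1 \text{ for each } Q\in\cQ.
\end{align*}

\subsection{Uniform level}

Among Euclidean laws with a density, uniform level leaves no room for power.
\citet[Corollary~3]{shah} showed that it forces
$\limsup_n Q^n\psi_n\le\alpha$ at every alternative $Q$.
Useful tests with uniform level therefore need further assumptions,
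such as quantitative smoothness of the conditional laws \citep{neykov}.

\subsection{Pointwise level}

The pointwise question took longer to answer.
\citet{gw} proposed a universally consistent test,
\citet{neykov} found an error in its analysis,
and \citet{glw} listed the existence of such a test as an open problem.
\citet{boeken} ruled out consistent finite-precision tests
over the class of all Borel laws.
The question was then settled for arbitrary tests and laws with densities.

\begin{theorem}[\citealp{sutherland}]
\label{thm:intro}
Let $X$, $Y$ and $Z$ take values in Euclidean spaces of positive dimension.
If $(\psi_n)$ has pointwise asymptotic level $\alpha$ over the absolutely
continuous nulls, then for each $\varepsilon>0$ some absolutely continuous
alternative $Q$ has $\limsup_n Q^n\psi_n<\alpha+\varepsilon$.
\end{theorem}

Her main theorem, stated below as Theorem~\ref{thm:main},
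also bounds the supports and the densities.
We know of three proofs, all in her paper.
The first (her Sections~4--6) places oscillating laws on infinitely many
disjoint slabs, choosing their weights, their frequencies and the sample sizes
recursively.
The second (Section~8) runs that recursion with the Shah--Peters theorem
as an input, and loses the density bound.
The third (Section~9) applies Baire's theorem to a family containing both
hypotheses. It has to establish that the family is weak-$*$ compact,
that rejection probabilities are weak-$*$ continuous,
that both hypotheses are dense, and that the null is a $G_\delta$ set.

We give a proof with none of these steps.
We apply Baire's theorem to \emph{nulls only}, indexed by continuous functions
$r$ under the \emph{supremum norm}.
In this topology completeness is standard,
and rejection probabilities are continuous by dominated convergence.
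Pointwise level then becomes uniform level, up to $\varepsilon$,
on some ball of radius $\delta$ about some $r$.
That ball contains $r(t)+\delta\cos(mt)$ for every $m$.
The null density is quadratic in $r$, and $\cos^2$ has mean $1/2$,
so as $m\to\infty$ these nulls imitate an alternative,
which inherits the bound on the rejection probability.

Several ingredients are borrowed.
The product form \eqref{eq:null}, the rapid oscillation in one coordinate of $Z$,
and its analysis by a Riemann--Lebesgue argument come from \citet{sutherland};
her Lemma~7.1 is essentially our Lemma~\ref{lem:osc} with $r=0$ and $h$ constant.
Passing from pointwise to locally uniform bounds by category
is the classical argument of \citet{banach}.
Topological obstructions to consistent inference go back to
\citet{lecam} and \citet{dembo}.
Baire's theorem is used, in weak topologies, by \citet{boeken} and
\citet{sutherland} for conditional independence,
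and by \citet{yao} for independence of stationary processes.
Our contribution is to oscillate around an arbitrary member of a norm-complete
family of nulls, which is what makes the remaining machinery unnecessary.

\emph{Paper outline.}
Section~\ref{sec:setup} states the theorem,
and Sections~\ref{sec:osc} and~\ref{sec:proof} contain its entire proof.
Section~\ref{sec:regular}, which that proof does not need,
derives the version with regular densities.

\section{Setup and main result}
\label{sec:setup}

Fix dimensions $d_X,d_Y,d_Z\ge1$ with sum $s$,
and write $v=(x,y,z)$ for a point of $\R^s$.
For $M,L\in(0,\infty]$, let $\cE_{M,L}$ consist of the laws on $\R^s$
that have support in $(-M,M)^s$ and a Lebesgue density at most $L$.
Split it into the nulls $\cP_{M,L}$, under which $X\indep Y\mid Z$,
and the alternatives $\cQ_{M,L}=\cE_{M,L}\setminus\cP_{M,L}$.
A density $f$ is conditionally independent exactly when its marginals satisfy
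$f f_Z=f_{XZ}f_{YZ}$ almost everywhere.
In particular, a null is determined by its $(X,Z)$ and $(Y,Z)$ marginals.

\begin{theorem}[{\citealp[Theorem~3.1]{sutherland}}]
\label{thm:main}
Suppose $0<M\le\infty$ and $(2M)^{-s}<L\le\infty$, where $\infty^{-s}=0$.
Given any tests $(\psi_n)$, some $P_*\in\cP_{M,L}$ satisfies
\begin{equation}
  \limsup_{n\to\infty}P_*^n\psi_n
  \;\ge\;
  \inf_{Q\in\cQ_{M,L}}\;\limsup_{n\to\infty}Q^n\psi_n .
  \label{eq:main}
\end{equation}
Hence pointwise asymptotic level $\alpha$ over $\cP_{M,L}$
makes the right-hand side at most $\alpha$,
which for $\alpha<1$ excludes pointwise consistency against $\cQ_{M,L}$.
\end{theorem}

Theorem~\ref{thm:intro} follows by taking $M=L=\infty$.
We will use two textbook results \citep[Theorems~5.9 and~8.22]{folland}.

\begin{fact}[Baire]
\label{fact:baire}
In a complete metric space, a countable union of closed sets
with empty interior has empty interior.
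\end{fact}

\begin{fact}[Riemann--Lebesgue]
\label{fact:rl}
If $g\in L^1(\R^d)$, then $\int g(w)e^{i\xi\cdot w}\ud w\to0$
as $\abs{\xi}\to\infty$.
\end{fact}

\section{Oscillating around a null}
\label{sec:osc}

Choose $c\in(0,M)$ with $(2c)^{-s}<L$.
Let $\beta$ be an even probability density,
positive on $(-c,c)$ and zero elsewhere, with $(\sup\beta)^s<L$;
for Theorem~\ref{thm:main} the uniform density will do.
Put $u(v)=\prod_{j=1}^s\beta(v^{(j)})$,
and take $\eta\in(0,1/c]$ so small that $(1+\eta c)^2\sup u\le L$.

Write $a,b,t$ for the first coordinates of $x,y,z$, respectively.
Let $C_b(\R)$ be the Banach space of bounded continuous real functions
with the supremum norm, and let $B=\{r\in C_b(\R):\norm r_\infty\le\eta\}$.
For $r\in B$, define
\begin{equation}
  p_r(v)=u(v)\,\bigl(1+r(t)\,a\bigr)\,\bigl(1+r(t)\,b\bigr).
  \label{eq:null}
\end{equation}
This vanishes off $[-c,c]^s$, and $0\le p_r\le L$ by the choice of $\eta$.
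It integrates to one because $\beta$ is even,
and for fixed $z$ it is a function of $x$ times a function of $y$.
So $p_r$ is the density of a null $P_r\in\cP_{M,L}$.

\begin{lemma}[Oscillation]
\label{lem:osc}
Let $r,h\in C_b(\R)$ satisfy $r\pm h\in B$ and $h(0)\ne0$,
and put $r_m(t)=r(t)+h(t)\cos(mt)$. Then
\[
  q(v)=p_r(v)+\tfrac12\,h(t)^2\,ab\,u(v)
\]
is the density of an alternative $Q\in\cQ_{M,L}$,
and for every $n$ and every test $\psi_n$,
\[
  P_{r_m}^n\psi_n\to Q^n\psi_n \quad\text{as } m\to\infty .
\]
\end{lemma}

\begin{proof}
Since $\abs r+\abs h\le\eta$, the ball $B$ contains $r$, each $r_m$,
and $r+h\cos\theta$ for each $\theta\in\R$.
Multiplying out \eqref{eq:null} and using $2\cos^2\theta=1+\cos2\theta$ gives
\begin{equation}
  p_{r+h\cos\theta}
  = q+uh\,(a+b+2rab)\cos\theta+\tfrac12\,uh^2ab\,\cos2\theta
  = \sum_{k=-2}^{2} g_k\,e^{ik\theta}.
  \label{eq:fourier}
\end{equation}
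Here $r$ and $h$ are evaluated at $t$,
the $g_k$ are integrable functions of $v$ alone, and $g_0=q$.

\emph{The alternative.}
By \eqref{eq:fourier}, $q$ is the average of the densities
$p_{r+h\cos\theta}$ over $\theta\in[0,2\pi]$,
so it defines a law $Q\in\cE_{M,L}$.
The difference $q-p_r$ is odd in $a$ and odd in $b$,
so $Q$ has the same $(X,Z)$ and $(Y,Z)$ marginals as the null $P_r$.
But $Q\ne P_r$, since $h$ is nonzero near $0$. Thus $Q$ is not a null.

\emph{The limit.}
Taking $\theta=mt$ in \eqref{eq:fourier} gives
$p_{r_m}(v)=\sum_k g_k(v)e^{ikmt}$. Therefore
\[
  P_{r_m}^n\psi_n
  =\sum_{k\in\{-2,\dots,2\}^n}\int
   \Bigl[\psi_n(v_1,\dots,v_n)\prod_{j=1}^n g_{k_j}(v_j)\Bigr]
   e^{im(k_1t_1+\dots+k_nt_n)}\ud v_1\cdots\ud v_n .
\]
The term with $k=0$ is $Q^n\psi_n$.
Each bracket is integrable and does not depend on $m$,
so the finitely many other terms tend to zero by Fact~\ref{fact:rl}.
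\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be the right-hand side of \eqref{eq:main}, and for $N\ge1$ put
\begin{equation}
  F_N=\bigl\{r\in B : P_r^n\psi_n\le\rho-1/N \text{ for all } n\ge N\bigr\}.
  \label{eq:FN}
\end{equation}
As $0\le p_r\le4u$, dominated convergence makes each map
$r\mapsto P_r^n\psi_n$ continuous on $B$. So $F_N$ is closed in $C_b(\R)$.

Suppose $F_N$ contained a closed ball with centre $r$ and radius $\delta>0$.
It would then contain $r\pm\delta$ and every $r_m(t)=r(t)+\delta\cos(mt)$.
Lemma~\ref{lem:osc} with $h\equiv\delta$ would give one $Q\in\cQ_{M,L}$ with
\begin{equation}
  Q^n\psi_n=\lim_{m\to\infty}P_{r_m}^n\psi_n\le\rho-1/N
  \quad\text{for all } n\ge N,
  \label{eq:contradiction}
\end{equation}
contrary to the definition of $\rho$. So $F_N$ has empty interior.

By Fact~\ref{fact:baire}, some $r_*\in B$ lies in no $F_N$.
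For every $N$ there is then an $n\ge N$ with $P_{r_*}^n\psi_n>\rho-1/N$,
and so $P_*=P_{r_*}$ satisfies \eqref{eq:main}.
\end{proof}

\section{A regular witness}
\label{sec:regular}

The null just found has a conditional law that varies continuously with $z$.
Sutherland's refinement also asks for a density that is smooth off a hyperplane,
and for smooth alternatives.
To obtain these we take $\beta$ smooth and let $r$ oscillate only near $t=0$.

\begin{theorem}[{\citealp[Theorem~7.2]{sutherland}}]
\label{thm:regular}
Theorem~\ref{thm:main} still holds when the infimum in \eqref{eq:main}
runs only over alternatives with $C^\infty$ densities,
and $P_*$ can then be chosen so that
\begin{itemize}
  \item[(i)] its density is continuous on $\R^s$
    and $C^\infty$ outside the hyperplane $\{z^{(1)}=0\}$;
  \item[(ii)] a version of its conditional law of $(X,Y)$ given $Z=z$
    is uniformly continuous in $z\in\R^{d_Z}$ with respect to total variation.
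\end{itemize}
Level is therefore needed only at nulls satisfying {\upshape(i)} and {\upshape(ii)}.
\end{theorem}

\begin{proof}
Take $\beta(t)$ proportional to $\exp(-\varepsilon/(c^2-t^2))$ on $(-c,c)$.
Then $u$ is $C^\infty$ on $\R^s$, and $(\sup\beta)^s<L$ for small $\varepsilon>0$,
because $\sup\beta\to1/(2c)$ as $\varepsilon\to0$.
Let $\rho$ be the infimum over smooth alternatives,
and define $F_N$ by \eqref{eq:FN}.

\emph{The space.}
Let $\cF=C_b(\R)\cap C^\infty(\R\setminus\{0\})$,
with the topology of uniform convergence on $\R$ together with
uniform convergence of each derivative on compact subsets of $\R\setminus\{0\}$.
This is a Fr\'echet space, so Fact~\ref{fact:baire} applies.
In $\cF$, the sets $F_N\cap\cF$ are closed and $B\cap\cF$ has nonempty interior.

\emph{Empty interior.}
Suppose $F_N$ contains an $\cF$-neighbourhood of some $r_0\in\cF$.
A basic neighbourhood constrains derivatives only on a compact set avoiding $0$.
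So there are $\delta,\tau>0$ such that $F_N$ contains every $g\in\cF$
with $\norm{g-r_0}_\infty\le2\delta$ and $g=r_0$ outside $(-\tau,\tau)$.
Shrink $\tau$ until $\abs{r_0-r_0(0)}\le\delta$ on $(-\tau,\tau)$.
Pick a $C^\infty$ function $\chi:\R\to[0,1]$
equal to one near $0$ and to zero outside $(-\tau,\tau)$, and put
\[
  r=(1-\chi)\,r_0+\chi\,r_0(0),\qquad h=\delta\chi .
\]
Then $F_N$ contains $r\pm h$ and every $r_m(t)=r(t)+h(t)\cos(mt)$.
Both $r$ and $h$ are $C^\infty$ on all of $\R$,
so the alternative of Lemma~\ref{lem:osc} has a $C^\infty$ density,
and \eqref{eq:contradiction} again contradicts the definition of $\rho$.
Hence some $r_*\in B\cap\cF$ lies in no $F_N$,
and $P_*=P_{r_*}$ has $\limsup_n P_*^n\psi_n\ge\rho$.

\emph{Regularity.}
Property (i) can be read off from \eqref{eq:null}.
For (ii), let $\pi(t)$ be the point of $[-c,c]$ nearest to $t$,
and let $u_{XY}$ be the $(X,Y)$ marginal of $u$.
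Given $Z=z$, a version of the conditional density is
$u_{XY}(x,y)(1+wa)(1+wb)$ with $w=r_*(\pi(t))$.
For $\abs w\le\eta$, its derivative in $w$ has absolute value at most $4c\,u_{XY}$,
so the conditional law is a Lipschitz function of $w$ in total variation.
Finally, $r_*\circ\pi$ is uniformly continuous because $[-c,c]$ is compact.
\end{proof}

\end{document}
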